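# A short proof of the smooth renorming theorem for $\bigcup_{q<p}\ell_q(\Gamma)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dantas, Hájek and Russo proved that, on the dense subspace $\bigcup_{0<q<p}\ell_q(\Gamma)$ of $\ell_p(\Gamma)$, the $\ell_p$-norm can be approximated by $C^\infty$-smooth norms that locally depend on finitely many coordinates. We give a short, self-contained proof, based on an explicit convex function that is smooth on the open unit ball and infinite outside it. The same argument shows that every separable infinite-dimensional Banach space has a dense subspace of dimension continuum with a $C^\infty$-smooth norm, which answers a question of those authors.

## 1. Introduction

All spaces are real. Call a real function $f$ on an open subset of a normed space $Y$ **smooth LFC** if, near each point of its domain,
$$f=G\circ P\quad\text{with } P\colon Y\to\mathbb R^k \text{ bounded linear and } G\in C^\infty(\mathbb R^k).$$
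Such a function is $C^\infty$ in the Fréchet sense and locally depends on finitely many coordinates. The class is closed under locally finite sums and under composition on the left with functions in $C^\infty(\mathbb R)$. A norm is called smooth LFC if it is so on $Y\setminus\{0\}$.

We give a new proof of the Main Theorem of [5].

**Theorem 1** (Dantas–Hájek–Russo). *Let $1\le p<\infty$ and let $\Gamma$ be an infinite set. Then $Y_p=\bigcup_{0<q<p}\ell_q(\Gamma)$ is a dense subspace of $\ell_p(\Gamma)$, and for every $\varepsilon>0$ there is a smooth LFC norm $\mu$ on $Y_p$ with*
$$\|\cdot\|_p\le\mu\le(1+\varepsilon)\|\cdot\|_p .$$

### Previous results

Every normed space of countable dimension has a $C^1$-smooth norm (Vanderwerff [10]) and even a smooth LFC norm (Hájek [7]). Dantas, Hájek and Russo constructed $C^\infty$-smooth norms on the linear span of a long unconditional basis [3], and then on the span of any fundamental biorthogonal system [4]. Theorem 1 goes beyond such spans.

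The only proof of Theorem 1 that I know of is the original one. It chooses a smooth approximating norm on $\ell_p(A)$ for every finite $A\subset\Gamma$. It glues these norms together using two coupled sequences of parameters and an auxiliary norm. The main work is to show that the resulting sum over all $A$ is locally finite. This takes decreasing rearrangements, an asymptotic monotonicity argument and the $\Delta$-system lemma.

### What is new

The proof below needs none of those steps. For one fixed smoothing $h$ of the positive part, and $N$ large, the unit ball of $\mu$ is
$$\Big\{x\in Y_p:\ \sum_{n\ge N}h\Big(3-n+\frac n{2^{n}}\sum_{\gamma\in\Gamma}h\big(2^n|x_\gamma|^p\big)\Big)\le1\Big\}.\tag{1}$$
Local finiteness is needed only on the open unit ball of $\|\cdot\|_p$, where it is immediate. The hypothesis $x\in\ell_q(\Gamma)$ is used once, pointwise, to see that the series diverges outside that ball. Apart from elementary convexity, the only tool is the finite-dimensional implicit function theorem.

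The same argument gives a second result, which to my knowledge is new. Its last sentence proves the conjecture left open in the introduction of [5].

**Theorem 2.** *If a normed space is a countable union of totally bounded sets, then every equivalent norm on it can be approximated, as in Theorem 1, by smooth LFC norms. Consequently, every separable infinite-dimensional Banach space contains a dense operator range of linear dimension continuum that has an equivalent smooth LFC norm.*

### Credit for ideas

Summing convex functions that vanish near the origin and then applying the implicit function theorem is a classical technique. It goes back to Kuiper's norm on $c_0$ (see [2, 8]) and is also used in [3, 4, 5, 7]. The last paragraph of the proof of the Lemma below is this standard argument, included for completeness. Hypotheses on a rate of approximation, similar in spirit to (3) below, are used for polyhedral renormings in [1, 6]. As in [5], the theorem ultimately rests on a power rate of decay beating a logarithmic one.

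## 2. Proof of Theorem 1

Write $t_+=\max\{t,0\}$. Fix a $C^\infty$ function $w\ge0$ supported in $[1,2]$ with $\int w=1$, and put $h(t)=\int(t-s)_+\,w(s)\,ds$. Then $h$ is convex and non-decreasing, it is $C^\infty$ because $h''=w$, and
$$(t-2)_+\le h(t)\le(t-1)_+\qquad(t\in\mathbb R).\tag{2}$$

**Lemma.** *Let $(Y,\|\cdot\|)$ be a normed space and let $1\le p<\infty$. Suppose that $S_n\colon Y\to\mathbb R$, $n\ge1$, are even, convex, smooth LFC functions such that, for each $x\in Y$,*
$$0\le n\big(\|x\|^p-S_n(x)\big)\longrightarrow0 .\tag{3}$$
*Then for every $\varepsilon>0$ there is a smooth LFC norm $\mu$ on $Y$ with $\|\cdot\|\le\mu\le(1+\varepsilon)\|\cdot\|$.*

*Proof.* Let $B$ be the open unit ball of $Y$. Choose $N$ with $(1+\varepsilon)^{-p}\le1-2/N$, and define $\Psi\colon Y\to[0,\infty]$ by
$$\Psi(x)=\sum_{n\ge N}h\big(3+n(S_n(x)-1)\big).$$
The terms are non-negative, even, convex and continuous, so $\Psi$ is even, convex and lower semicontinuous. From (2) and (3) we get two facts.

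- The $n$-th term vanishes when $\|x\|^p\le1-2/n$. Hence $\Psi=0$ on $(1+\varepsilon)^{-1}B$, and the sum is locally finite on $B$. In particular, $\Psi$ is smooth LFC on $B$.
- If $\|x\|\ge1$, the $n$-th term is at least $1-n(\|x\|^p-S_n(x))$, which tends to $1$. Hence $\Psi=\infty$ outside $B$.

So $C=\{\Psi\le1\}$ is closed, convex and symmetric, and $(1+\varepsilon)^{-1}B\subset C\subset B$. It is therefore the closed unit ball of a norm $\mu$ with $\|\cdot\|\le\mu\le(1+\varepsilon)\|\cdot\|$. Moreover,
$$\mu(z)=1\iff\Psi(z)=1.\tag{4}$$
Indeed, a boundary point of $C$ lies in $B$, where $\Psi$ is continuous, so $\Psi=1$ at that point. Conversely, if $\Psi(z)=1$, then convexity and $\Psi(0)=0$ give $\Psi(tz)\ge t$ for all $t\ge1$, so $\mu(z)=1$.

By homogeneity, it remains to show that $\mu$ is smooth LFC near a point $z$ with $\mu(z)=1$. As $z\in B$, we can write $\Psi=G\circ P$ near $z$. The function $(u,t)\mapsto G(tu)$ equals $1$ at $(Pz,1)$. Its $t$-derivative there is at least $1$, because $\Psi(tz)\ge t$ for $t\ge1$. The implicit function theorem gives a positive $C^\infty$ function $\tau$, defined near $Pz$ in $\mathbb R^k$, with $\tau(Pz)=1$ and $G(\tau(u)u)=1$. If $y$ is near $z$, then so is $\tau(Py)y$, and hence $\Psi(\tau(Py)y)=1$. By (4),
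$$\mu(y)=1/\tau(Py)\quad\text{for $y$ near $z$.}$$
Multiplying $1/\tau$ by a smooth cut-off equal to $1$ near $Pz$ gives the required function on all of $\mathbb R^k$. ∎

*Proof of Theorem 1.* The set $Y_p$ is an increasing union of linear subspaces, each containing the finitely supported vectors. So it is a dense subspace of $\ell_p(\Gamma)$. We apply the Lemma on $(Y_p,\|\cdot\|_p)$ to
$$S_n(x)=2^{-n}\sum_{\gamma\in\Gamma}h\big(2^n|x_\gamma|^p\big).$$

The function $t\mapsto h(2^n|t|^p)$ is even and convex. It vanishes on $[-r,r]$, where $r=2^{-n/p}$, so it is $C^\infty$ on $\mathbb R$. If $\|y-x\|_p<r/2$, only the finitely many $\gamma$ with $|x_\gamma|>r/2$ can contribute to $S_n(y)$. Thus $S_n$ is even, convex and smooth LFC.

Let $x\in\ell_q(\Gamma)$ with $0<q<p$. By (2),
$$0\le t-h(t)\le\min\{t,2\}\le2t^{q/p}\qquad(t\ge0).$$
Put $t=2^n|x_\gamma|^p$, sum over $\gamma$, and divide by $2^n$. This gives
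$$0\le\|x\|_p^p-S_n(x)\le2\cdot2^{-n(1-q/p)}\,\|x\|_q^q .$$
The right-hand side decays exponentially in $n$, so (3) holds. ∎

**Remark.** Formula (1) shows that $\mu$ is also invariant under permutations and sign changes of the coordinates. In the proof, the maps $P$ can be taken to be restrictions to finite subsets of $\Gamma$. So $\mu$ locally depends on finitely many of the actual coordinates $x_\gamma$.

## 3. Proof of Theorem 2

Let $Y=\bigcup_nK_n$, where the sets $K_1\subset K_2\subset\cdots$ are non-empty and totally bounded. Let $\|\cdot\|$ be any equivalent norm on $Y$. Take a finite $n^{-2}$-net of $K_n$ and, by the Hahn–Banach theorem, a norming functional for each of its points. These functionals and their negatives form a finite symmetric subset $F_n$ of the dual unit ball, and
$$\|x\|-2n^{-2}\le\max_{f\in F_n}f(x)\qquad(x\in K_n).$$
Choose $a_n>n^2\log|F_n|$ and put
$$S_n(x)=\frac1{a_n}\log\Big(\frac1{|F_n|}\sum_{f\in F_n}e^{a_nf(x)}\Big).$$
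This function is even and smooth LFC, and it is convex by Hölder's inequality. For every $x\in Y$,
$$\max_{f\in F_n}f(x)-n^{-2}\le S_n(x)\le\|x\| .$$
Each $x$ lies in $K_n$ for all large $n$, and then $n(\|x\|-S_n(x))\le3/n$. So the Lemma applies with $p=1$, which proves the first assertion.

Now let $X$ be a separable infinite-dimensional Banach space, and let $(x_j)$ be a dense sequence in its unit ball. The operator
$$T\colon\ell_1\to X,\qquad Tb=\sum_j2^{-j}b_jx_j,$$
is a norm limit of finite-rank operators, hence compact. Its range $Y=\bigcup_nnT(B_{\ell_1})$ is dense in $X$ and is a countable union of totally bounded sets. By the first assertion, $Y$ has an equivalent smooth LFC norm.

Finally, $Y$ is algebraically isomorphic to $\ell_1/\ker T$, a separable infinite-dimensional Banach space. Every such space has linear dimension continuum [9]. ∎
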